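# Relaxation of Sessile Drops under the Volume-Preserving Mean Curvature Flow with Gravity and Line Tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the long-time behaviour of a drop of arbitrary shape and topology which rests on a plane and moves by volume-preserving mean curvature flow. Gravity and line tension are allowed, as is every dimension $n\ge2$ and every Young angle. All global classical solutions and all flat flows approach finite unions of convex, rotationally symmetric equilibria with a common pressure. The proof rests on a compactness version of Wente's symmetry theorem, in which the equilibrium conditions need only hold up to an error that is small in $L^1$.

**Keywords:** mean curvature flow, sessile drops, gravity, line tension, dynamic boundary conditions, continuous Steiner symmetrization

**AMS subject classifications:** 53E10, 49Q20, 76B45, 35B40

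## 1 Introduction

The volume-preserving mean curvature flow is the simplest model for the relaxation of a drop under surface tension. Huisken [Hui87] proved that closed convex hypersurfaces converge to spheres, and Escher and Simonett [ES98] proved the same for nearly spherical ones. General hypersurfaces develop singularities. One continues past them with the flat flows of [ATW93, LS95, MSS16]. In $\mathbb R^2$ and $\mathbb R^3$ these approach unions of equal balls, as shown by Julin and Niinikoski [JN23]; see [JMOS25, AJJ26] for rates and eventual regularity.

We consider a drop $E$ in the half-space $\{z>0\}\subset\mathbb R^{n+1}$, with free surface $\Gamma$ and wetted region $D$. Its energy is
$$\mathcal F=\mathcal H^n(\Gamma)-a|D|+b\,\mathcal H^{n-1}(\partial D)+g\int_E z\,dx .$$
Here $a\in(-1,1)$ is the cosine of the Young angle, $b\ge0$ is the line tension and $g\ge0$ is gravity. For $b=0$ this is the classical sessile drop problem. Its smooth connected equilibria are rotationally symmetric by a theorem of Wente [Wen80], and their profiles were studied by Finn [Fin80].

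Much less is known about the dynamics. Abels, Garcke and Müller introduced the gradient flow with line tension [AGM14a] and studied solutions starting near a spherical cap [AGM14b]. They left open whether there are other equilibria [AGM14b, Remark 5.10]. For $b=g=0$, Sinestrari and Weng [SW24] proved convergence of strictly convex drops with contact angle at most $\pi/2$. Feldman and Kim [FK14] treated a quasi-static model under a reflection condition. Bellettini and Kholmatov [BK18] constructed flat flows of droplets without a volume constraint, and Yang [Yan26] studied linear stability under gravity.

We show that every drop relaxes (Theorem 6.4). As $t\to\infty$, every global classical solution and every flat flow approaches, in $L^1$, the finite unions of equilibrium drops with a common pressure. With gravity and Young's law the limit consists of a fixed number of congruent sessile drops. Without gravity it consists of fixed spherical caps and balls of one radius. To our knowledge, no such result for general initial data was known even for $n=2$ and $b=g=0$. As in [JN23], convergence holds up to translations of the components, and we obtain no rate. If gravity and line tension are both present, we prove only that the distance to the set of equilibria tends to zero.

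The main step is a compactness theorem for almost critical drops (Theorem 3.4). The known results on almost critical or singular surfaces, in the closed case [CM17, DM19, JN23] and in the capillary case [DW22, XZ23, JZ24], rely on Heintze–Karcher inequalities. Their equality cases are spherical, so they cannot detect a drop flattened by gravity. We use instead the continuous Steiner symmetrization of Brock [Bro95], whose use for the steady states of a gradient flow is due to Carrillo, Hittmeir, Volzone and Yao [CHVY19]. It shows that the horizontal slices of a limit are unions of balls.

Symmetrization does not see collapsed horizontal sheets. For instance, it allows one drop to sit on top of another, separated by a vanishing gap. We exclude this by a second rearrangement, which extends a maximum principle of Schätzle [Sch01] to errors in $L^1$.

Section 2 describes the flow and its equilibria. Section 3 states the compactness principle. The two rearrangements are treated in Section 4 and are used in Section 5 to prove the principle. In Section 6 we construct flat flows and deduce the main theorem.

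## 2 Sessile Drops

Throughout, $n\ge2$, $-1<a<1$ and $b,g\ge0$. We write points as $x=(x',z)$ and vectors as $\omega=(\omega',\omega_z)$. We set $\Omega=\{z>0\}$ and identify the *wall* $\partial\Omega$ with $\mathbb R^n$. The slice of a set $A$ at height $t$ is $A^t\subset\mathbb R^n$. Perimeter and reduced boundary are denoted by $P$ and $\partial^*$, see [AFP00]. Given $\lambda\in\mathbb R$, we always write $p=\lambda-gz$.

A *smooth drop* is a bounded open set $E\subset\Omega$ bounded by a region $D$ of the wall and a compact embedded smooth hypersurface $\Gamma$, which meets the wall only along $\partial\Gamma=\partial D$, and does so transversally. Let $\nu$ be the outer normal, and define the contact angle by $\cos\gamma=\nu_z$. The mean curvatures $H$ of $\Gamma$ and $H_{\partial D}$ of $\partial D$ are the sums of the principal curvatures, positive for spheres. The normal velocities of $\Gamma$ and $\partial D$ are to satisfy
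$$V_\Gamma=\lambda(t)-gz-H,\qquad\begin{cases}v_{\partial D}=a-\cos\gamma-bH_{\partial D}&\text{if }b>0,\\ \cos\gamma=a&\text{if }b=0,\end{cases}\tag{2.1}$$
where $\lambda(t)$ keeps $|E|$ constant. For $b>0=g$ this is the flow of [AGM14b]. Classical solutions satisfy
$$\frac{d}{dt}\mathcal F=-\int_\Gamma V_\Gamma^2-\int_{\partial D}v_{\partial D}^2,\tag{2.2}$$
where the last term is absent if $b=0$.

If $b>0$, a very thin layer of liquid or vapour can separate the wetted region from the bulk of the drop. Following [ABS98], we therefore treat $D$ as an independent variable.

**Definition 2.1:** A *drop* is a pair $(E,D)$ of bounded sets $E\subset\Omega$ and $D\subset\mathbb R^n$ with $P(E)<\infty$. We require $P(D)<\infty$ if $b>0$. If $b=0$ we require that $D$ is the trace $\operatorname{tr}E$ of $E$ on the wall. The *free surface* is
$$\Gamma=(\partial^*E\cap\Omega)\cup(D\,\Delta\operatorname{tr}E),$$
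with $\nu=e_z$ on $D\setminus\operatorname{tr}E$ and $\nu=-e_z$ on $\operatorname{tr}E\setminus D$. The energy is $\mathcal F=\mathcal H^n(\Gamma)-a|D|+bP(D)+g\int_Ez$.

The divergence theorem reads
$$\int_E\operatorname{div}\xi=\int_\Gamma\xi\cdot\nu-\int_D\xi_z .\tag{2.3}$$
In particular $|D|=\int_\Gamma\nu_z\le\mathcal H^n(\Gamma)$. It is useful to put the drop on a pedestal of height $b$. For $\hat E=E\cup(D\times(-b,0])$ we have
$$\mathcal F=P(\hat E)-(1+a)|D|+g\int_Ez\ \ge\ \frac{1-|a|}2P(\hat E).\tag{2.4}$$
The energy is lower semicontinuous under $L^1$-convergence of $\hat E$. For $b>0$ this follows from (2.4). For $b=0$ the surface terms equal $\int_\Gamma(1-a\nu_z)$, which has a positive convex integrand.

Next we describe the equilibria. Consider a surface of revolution $\{|x'-c|=\rho(z)\}$ with $H=p$, and write $\nu_z=\cos\psi$ with $0<\psi<\pi$. Then
$$\rho'=-\cot\psi,\qquad F:=n\rho^{n-1}\sin\psi-p\rho^n,\qquad F'=g\rho^n.\tag{2.5}$$
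The curvature of the meridian, which is the derivative of $\psi$ with respect to downward arc length, is $\kappa=p-(n-1)\sin\psi/\rho$. If the surface closes smoothly at the top, then $F=-gq$ with $q(z)=\int_z^{\rm top}\rho^n$. Hence
$$p=\frac{n\sin\psi}\rho+\frac{gq}{\rho^n},\qquad\kappa=\frac{\sin\psi}\rho+\frac{gq}{\rho^n}>0.\tag{2.6}$$
If such a surface reaches the wall with radius $r>0$ and angle $\gamma\in(0,\pi]$, we call the convex region it bounds a *sessile body*. For $g=0$ it is a spherical cap of radius $n/\lambda$.

**Definition 2.2:** A *configuration* at pressure $\lambda>0$ is a finite union of components with disjoint interiors, all having $H=\lambda-gz$, of the following kinds:

1. a sessile body with $\cos\gamma=a-(n-1)b/r$, whose base is wetted;
2. if $g=0$, a ball in $\Omega$;
3. if $b,g>0$, a sessile body with $\gamma=\pi$, whose base is dry except for finitely many (possibly no) disjoint balls of radius $(n-1)b/(1+a)$.

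Two configurations have the same *type* if they differ by translations of their components.

**Lemma 2.3:** *Let $bg=0$. For given $m,\Lambda>0$ there are only finitely many types with volume $m$ and $\mathcal F\le\Lambda$. If $b=0<g$, all components are congruent, and their number determines the type.*

*Proof:* Let $b=0<g$. We compare profiles in the manner of Finn [Fin80]. A profile is determined by the pressure $p_0$ at its top. With $\psi$ as independent variable,
$$\dot\rho=\frac{\cos\psi}\kappa,\qquad\dot p=\frac{g\sin\psi}\kappa,\qquad\dot q=\frac{\rho^n\sin\psi}\kappa,$$
and $q\sim c\,p_0^{-n-1}\psi^{n+2}$ as $\psi\to0$. So two profiles with $p_0<\bar p_0$ satisfy $p<\bar p$ and $q>\bar q$ for small $\psi$. Suppose that one of these inequalities first fails at some $\psi<\pi$.

If $p=\bar p$ there, then $\dot p\ge\dot{\bar p}$, so $\kappa\le\bar\kappa$ and $\rho\le\bar\rho$. Since $q\ge\bar q$, (2.6) forces $\rho=\bar\rho$. If $q=\bar q$ there, then (2.6) gives $\rho\ge\bar\rho$ and $\kappa\le\bar\kappa$. Now $\dot q\le\dot{\bar q}$ forces $\rho=\bar\rho$, and hence $p=\bar p$. Both cases contradict uniqueness for the system for $(\rho,p)$. Thus a sessile body with angle $\arccos a$ is determined by $\lambda$, and also by its volume.

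If $g=0$, all components have the same radius $R$ and all caps have $\gamma\ge\arccos a$. So in either case the components have comparable volumes. By (2.4) and the isoperimetric inequality their number is bounded. This settles $b=0$, and the configurations consisting only of balls.

For $g=0<b$, a cap satisfies $\sin\gamma\,(a-\cos\gamma)=(n-1)b/R$. The left side has derivative $1+a\cos\gamma-2\cos^2\gamma$. Its only critical point in $(\arccos a,\pi)$ is therefore a nondegenerate maximum. So the solutions form an analytic curve $R=R_*+s^2$, $\gamma=\gamma(s)$, $s\in\mathbb R$. For fixed numbers of balls and of caps with angles $\gamma(s)$ and $\gamma(-s)$, the total volume is analytic in $s$ and tends to infinity with $|s|$. It equals $m$ only finitely often. ∎

## 3 The Compactness Principle

We need to measure the failure of the equilibrium conditions without assuming any regularity near the contact line.

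**Definition 3.1:** A drop $(E,D)$ has *defect at most $\varepsilon$ at pressure $\lambda$* if there are a constant $L\ge0$ and continuous functions $f\ge0$ on $\overline\Omega$ and $f_0\ge0$ on $\mathbb R^n$, with $f_0=0$ if $b=0$, such that $\int_\Gamma f+\int_{\partial^*D}f_0\le\varepsilon$ and
$$\mathcal F(E,D)-\lambda|E|\le\mathcal F(E',D')-\lambda|E'|+\int_{E\Delta E'}f+\int_{D\Delta D'}f_0+L|E\Delta E'|^2\tag{3.1}$$
for all drops $(E',D')$.

No estimate below depends on $L$ or on the moduli of continuity of $f$ and $f_0$.

**Lemma 3.2:** *A smooth drop, with $\cos\gamma=a$ if $b=0$, has defect at most*
$$\int_\Gamma|H-p|+\int_{\partial D}|a-\cos\gamma-bH_{\partial D}|.$$

*Proof:* Extend the outer normals of $\Gamma$ and $\partial D$ to $C^1$ fields $\xi$ on $\overline\Omega$ and $\xi_0$ on $\mathbb R^n$, both of length at most one. Then $\operatorname{div}\xi=H$ on $\Gamma$ and $\operatorname{div}\xi_0=H_{\partial D}$ on $\partial D$. If $b=0$ we can arrange $\xi_z=a$ on the whole wall. Indeed, near $\partial\Gamma$ transversality lets us prescribe $\xi_z$ on both hypersurfaces, and we then normalize $\xi'$ and use a partition of unity. By (2.3),
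$$\mathcal F(E',D')-\lambda|E'|\ge\int_{E'}(\operatorname{div}\xi-p)+\int_{D'}(\xi_z-a+b\operatorname{div}\xi_0),$$
with equality for $(E,D)$. Take for $f$ and $f_0$ the absolute values of the two integrands. ∎

We shall use the standard inequality
$$\sum_Q|A\cap Q|^{n/(n+1)}\le C\,(P(A)+|A|),\tag{3.2}$$
summed over a grid of unit cubes. It shows that a set of bounded perimeter and non-negligible volume has non-negligible volume in some unit cube.

**Lemma 3.3:** *Let $(E,D)$ have defect at most $\varepsilon$ at pressure $\lambda$. For every $C^1_c$ field $X$ tangent to the wall,*
$$\Big|\int_\Gamma\operatorname{div}_\Gamma X-a\int_D\operatorname{div}'X'+b\int_{\partial^*D}\operatorname{div}_{\partial D}X-\int_E\operatorname{div}(pX)\Big|\le\varepsilon\|X\|_\infty,\tag{3.3}$$
$$b\,\Big|\int_{\partial^*D}\operatorname{div}_{\partial D}X\Big|\le(2P(D)+\varepsilon)\|X\|_\infty\quad\text{if }b>0.\tag{3.4}$$
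*If $\mathcal F\le\Lambda$ and $|E|\ge m/2$, then $|\lambda|\le C(\Lambda,m)(1+\varepsilon)$.*

*Proof:* Let $\Psi_\tau$ be the flow of $X$. Then
$$\limsup_{\tau\to0}\frac1{|\tau|}\int_{E\Delta\Psi_\tau E}f\le\|X\|_\infty\int_\Gamma f,$$
and similarly for $D$. Using $(\Psi_\tau E,\Psi_\tau D)$ in (3.1) gives (3.3). Using $(E,\Psi_\tau D)$ gives (3.4).

For the last claim, choose a unit cube $Q$ with $|E\cap Q|\ge c$. Take $X=\zeta(x_1)e_1$ with $|\zeta|\le2$, $0\le\zeta'\le1$ and $\zeta'=1$ on $Q$. In (3.3) the coefficient of $-\lambda$ is at least $c$, and the other terms are bounded by (2.4). ∎

**Theorem 3.4 (Compactness principle):** *Let $(E_k,D_k)$ be drops with $\mathcal F(E_k,D_k)\le\Lambda$ and $|E_k|\to m>0$. Suppose that they have defect at most $\varepsilon_k\to0$ at some pressures $\lambda_k$. Then, along a subsequence, there are configurations $(E_k^*,D_k^*)$ of one type, with volume $m$ and energy at most $\Lambda$, such that*
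$$|E_k\Delta E_k^*|+b\,|D_k\Delta D_k^*|\to0.$$

The proof occupies the next two sections.

## 4 Two rearrangements

In this section $(E,D)$ is a drop with defect at most $\varepsilon$ at pressure $\lambda$.

Let $e$ be a horizontal unit vector and $R_e$ the reflection in $e^\perp$. By the slicing theory of sets of finite perimeter [AFP00, Section 3.11], for almost every $y\in e^\perp$ the line $y+\mathbb Re$ meets $\hat E$ in finitely many segments with disjoint closures. We call them *chords*. Their endpoints $x^\pm=y+s^\pm e$ are the points of $\partial^*\hat E$ on the line, and the outer normals there satisfy $\pm\nu^\pm\cdot e>0$. Put $s^0=(s^++s^-)/2$.

**Lemma 4.1 (Chord inequality):** *For every horizontal unit vector $e$,*
$$\int_{e^\perp}\sum_{\rm chords}\frac{|\nu^+-R_e\nu^-|^2}{\cosh^2s^0}\,dy\le4\varepsilon .$$

*Proof:* Move each chord rigidly along its line according to $\dot s^0=-\tanh s^0$. When two chords touch, merge them and continue. After time $\tau$ this gives a set $\hat E_\tau=E_\tau\cup(D_\tau\times(-b,0])$. The measure of every horizontal slice is preserved. Hence so are $|E|$, $\int_Ez$ and $|D|$; for $b=0$ use $|\operatorname{tr}E|=\lim_{\delta\to0}\delta^{-1}|E\cap\{z<\delta\}|$.

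We first show that the perimeter does not increase, even locally in $y$. Let $G_\delta$ be a standard radially decreasing mollifier. For two parallel chords, the double integral of $G_\delta(x-\tilde x)$ over them is a nonincreasing function of $|s^0-\tilde s^0|$. This distance does not increase during the motion. Let $\pi$ be the projection onto $e^\perp$. It follows that for continuous $\varphi\ge0$,
$$\frac1\delta\iint\varphi(\pi x)\,|\chi_{\hat E_\tau}(x)-\chi_{\hat E_\tau}(\tilde x)|\,G_\delta(x-\tilde x)\,dx\,d\tilde x$$
is nonincreasing in $\tau$. By [BBM01, Dav02], boundedness of this expression for $\varphi=1$ as $\delta\to0$ implies finite perimeter, and its limit is $c\int\varphi\circ\pi\,d|D\chi_{\hat E_\tau}|$. Hence
$$\pi_\#|D\chi_{\hat E_\tau}|\le\pi_\#|D\chi_{\hat E}|.$$

By the area formula, the absolutely continuous part of the left side has density
$$\omega_\tau(y)=\sum_{\rm chords}\sum_\pm\sqrt{1+|\nabla s_\tau^\pm|^2},$$
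where $\nabla$ is the approximate gradient. So $\omega_\tau\le\omega_0$ and $P(\hat E)-P(\hat E_\tau)\ge\int(\omega_0-\omega_\tau)$.

On almost every line no merging occurs for small $\tau$, so we can differentiate $\omega_\tau$ at $\tau=0$ by the chain rule. Put $\alpha^\pm=|\nu^\pm\cdot e|$ and $T^\pm=\alpha^\pm\nabla s^\pm$. Then $|T^\pm|^2=1-(\alpha^\pm)^2$ and $|\nu^+-R_e\nu^-|^2=2(1-\alpha^+\alpha^-+T^+\cdot T^-)$. Therefore
$$-\dot\omega_0=\sum\frac{\nabla s^0\cdot(T^++T^-)}{\cosh^2s^0}=\sum\frac14\Big(\frac1{\alpha^+}+\frac1{\alpha^-}\Big)\frac{|\nu^+-R_e\nu^-|^2}{\cosh^2s^0}.$$
By Fatou's lemma, $\liminf_{\tau\downarrow0}\tau^{-1}(P(\hat E)-P(\hat E_\tau))$ is at least half the integral in the statement.

On each line, $\hat E\Delta\hat E_\tau$ lies within distance $\tau$ of the original endpoints. So (2.4), (3.1) and dominated convergence bound the same lower limit by $2\varepsilon$. ∎

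The second rearrangement pushes forward only the first sheet of $\Gamma$ that is seen from inside the liquid. Given a ball $B=B_r(c)\subset\mathbb R^n$ and $t_0,\eta>0$, let
$$\zeta=\eta(r^2-|x'-c|^2)\mp(z-t_0),\qquad Q=\{x\in\Omega:\ \pm(z-t_0)>0,\ \zeta>0\}.$$
We call $Q$ the upper or lower *lens* with base $\overline B\times\{t_0\}$. The field $\xi=-D\zeta/|D\zeta|$ is independent of $z$ and satisfies $\operatorname{div}\xi\le2n\eta$. The lens is *admissible* if $p>2n\eta$ on $\overline Q$, and either $\overline Q\subset\Omega$, or $b=0$ and $\xi_z\le a$ on $Q$.

**Lemma 4.2 (Barrier inequality):** *Let $Q$ be an admissible lens, $0<\delta<t_0$ and $Z=\overline B\times[t_0-\delta,t_0+\delta]$. Let $Y\subset B$ be the vertical projection of $\Gamma\cap Q\cap\{\zeta>\delta\}$. Then*
$$|Y|\le C\big(\varepsilon+\mathcal H^n(\Gamma\cap Z)+|Z\setminus E|\big),$$
*where $C$ depends only on $Q$, $\delta$ and a positive lower bound for $p-2n\eta$ on $Q$.*

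*Proof:* We write the proof for an upper lens. For a lower lens the vertical lines are traversed downwards and end at the wall if they reach it; we keep track of the resulting wall term. The function $\Phi(\omega)=|\omega|-\omega\cdot\xi$ is nonnegative and subadditive, and it vanishes on positive multiples of $\xi$.

*Step 1: a smooth computation.* Let $v:\overline\Omega\to[0,1]$ be smooth and equal to $1$ outside a bounded set. Let $t\in(t_0,t_0+\delta)$, $\tau>0$ and $v_t=v(\cdot,t)$. On $Q_t=Q\cap\{z>t\}$ define
$$I=\int_t^z\frac v\zeta\,ds,\qquad q=(1-v_t)e^{-I/\tau}.$$
Put $q=0$ elsewhere, and let $u=v(1-q)$. In $Q_t$ we have $vq/\tau=-\zeta\,\partial_zq$ and
$$Du=(1-q)Dv+\frac{vq}\tau DI+ve^{-I/\tau}Dv_t,$$
$$DI=\int_t^z\frac{Dv}\zeta\,ds+\Big(\int_t^z\frac{v|D\zeta|}{\zeta^2}\,ds\Big)\xi+\frac{v_t}{\zeta(\cdot,t)}\,e_z.$$
The middle term of $DI$ does not increase $\Phi$. Both $\zeta$ and $q$ decrease along each vertical line. So Fubini's theorem gives, on each line,
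$$\int\frac{vq}\tau\Phi(DI)\,dz\le\int q\,\Phi(Dv)\,dz+2v_t(1-v_t),\qquad\int ve^{-I/\tau}dz\le\tau\max_Q\zeta .$$

The function $vq$ tends to zero at the paraboloid $\{\zeta=0\}$, because there either $v=0$ or $I=\infty$. At $z=t$ it jumps by $v_t(1-v_t)$. Also $\partial_zu$ is integrable, and $|\omega|\le C(\Phi(\omega)+|\omega_z|)$. Hence $1-u\in BV(\Omega)$ and
$$\int\Phi(Du)\le\int\Phi(Dv)+\mathcal R,\qquad\mathcal R=4\int_Bv_t(1-v_t)+C\tau\int_B|Dv_t|.$$
Integration by parts gives
$$\int_\Omega\xi\cdot D(u-v)=\int_\Omega vq\operatorname{div}\xi+\int_{\partial\Omega}vq\,\xi_z.$$
Let $\mathcal A(u)=|Du|(\Omega)-a\int_{\partial\Omega}(1-u)$. By admissibility,
$$\mathcal A(u)\le\mathcal A(v)+\int vq\operatorname{div}\xi+\mathcal R.\tag{4.1}$$

*Step 2: the competitors.* Now let $v=1-\chi_E$, and let $v^i$ be mollifications of its even extension. Then $\mathcal A(v^i)\to\mathcal A(v)$. Along a subsequence, $v^i_t\to v_t$ in $L^1(B)$ for almost every $t$. By Fatou's lemma, $\beta(t)=\liminf_i\int_B|Dv_t^i|$ satisfies $\int_{t_0}^{t_0+\delta}\beta\le\mathcal H^n(\Gamma\cap Z)$. Since $\mathcal A$ is lower semicontinuous, (4.1) holds for $v$ and almost every $t$, with $\mathcal R=C\tau\beta(t)$.

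The sets $E_s=\{u<s\}$, $0<s<1$, contain $E$ and satisfy
$$|E_s\setminus E|\le C\tau|\log(1-s)|,\qquad\int_0^1\chi_{E_s\setminus E}\,ds=vq.$$
Use them in (3.1), keeping $D$ fixed if $b>0$, and integrate in $s$. The coarea formula and (4.1) give
$$\int\frac{vq}\tau\,(p-\operatorname{div}\xi-f)\le C\beta(t)+O(\tau).$$

Let $\tau\downarrow0$. Consider a vertical line which lies in $E$ at height $t$ and meets $\Gamma$ in $Q_t$. On almost every such line, the measure $\tau^{-1}vq\,dz=-\zeta\,dq$ tends to $\zeta$ times the Dirac mass at the first point of $\Gamma$. On almost all other lines it vanishes. The integral of $f$ over these first points is at most $\varepsilon$. Hence the integral of $\zeta$ over them is at most $C(\varepsilon+\beta(t))$. Therefore
$$|Y|\le\mathcal H^n(\Gamma\cap Z)+|B\setminus E^t|+C(\varepsilon+\beta(t)).$$
Averaging over $t$ finishes the proof. ∎

## 5 Classification of limits

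We use the following facts [All72, Sim83].

* **(V1)** A limit of integral varifolds with locally bounded masses and first variations is integral.
* **(V2)** Integral varifolds with bounded mean curvature satisfy the monotonicity formula. Their density is at least one on the support and is upper semicontinuous, also under varifold convergence. Their tangent cones are stationary. A stationary cone is invariant along each vector at which its density is at least that of the vertex.
* **(V3)** Near a point of density one, such a varifold is a $C^{1,\alpha}$ hypersurface of multiplicity one.

Let $(E_k,D_k)$ be drops with $\mathcal F\le\Lambda$ and defect at most $\varepsilon_k\to0$ at pressures $\lambda_k\to\lambda$. Let $W_k$ be the image of $\mathcal H^n\llcorner\Gamma_k$ under $x\mapsto(x,\nu(x))$. After passing to a subsequence,
$$E_k\to E\ \text{ in }L^1_{\rm loc},\qquad\chi_{D_k}\overset*\rightharpoonup\chi_*,\qquad W_k\overset*\rightharpoonup W.$$
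Let $\mu$ be the spatial marginal of $W$, which is a finite measure, and let $\Sigma=\Omega\cap\operatorname{spt}\mu$. If $g=0$ we also allow the drops to be shifted downwards by distances tending to infinity. Then $\Omega$ is to be read as $\mathbb R^{n+1}$, and statements about the wall are void.

**Theorem 5.1:** *We have $\chi_*=\chi_D$, where $(E,D)$ is either empty or a configuration at pressure $\lambda>0$. Moreover $\mu=\mathcal H^n\llcorner\Gamma$, and each component has area at least $c(n,a)\lambda^{-n}$.*

The proof is divided into several lemmas. By (3.3) and (V1), $\mu=\theta\,\mathcal H^n\llcorner M$ in $\Omega$, with $M$ rectifiable and $\theta\in\mathbb N$, and $\nu\perp T_xM$ holds $W$-almost everywhere. Moreover, in $\Omega$,
$$D\chi_E=-\int\nu\,dW,\qquad\int\operatorname{div}_MX\,d\mu=\int_E\operatorname{div}(pX)\quad\text{for }X\in C^1_c(\Omega).\tag{5.1}$$
So the mean curvature of $\mu$ is carried by $\partial^*E$ and bounded by $|p|$. We call a point *horizontal* if $\nu'=0$, and put $N=\nu'/|\nu'|$ at the other points. By the coarea formula $|\nu'|W=\int W^t\,dt$. The spatial marginal of $W^t$ is $\theta\,\mathcal H^{n-1}\llcorner M^t$, and $\pm N$ is the normal of $M^t$.

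**Lemma 5.2:** *For almost every $t$, the slice $E^t$ is a countable union of disjoint balls $B_j$. The measure $W^t$ is the sum of the measures $\mathcal H^{n-1}\llcorner\partial B_j$, with $N$ the outer normal and $\nu_z=\cos\psi_j$ constant on each sphere.*

*If $b>0$, then $D_k$ converges in $L^1_{\rm loc}$ to a disjoint union of balls $D_i$, and $\partial^*D_k\to\sum_i\partial D_i$ as varifolds.*

*Proof:* *Step 1: the limit of the chords.* Let $\sigma_k$ be the image of $de\otimes dy\otimes(\text{counting measure})$ under the map sending a chord of $E_k$ to $(e,x^-,\nu^-,x^+,\nu^+)$. Its marginals in $(e,x^\pm,\nu^\pm)$ are $(\nu\cdot e)_\pm\,de\,dW_k$. We have $\int|x^+-x^-|\,d\sigma_k\le C|E_k|$, so long chords have uniformly small measure. Hence a weak limit $\sigma$ has marginals $(\nu\cdot e)_\pm\,de\,dW$ in $\Omega$.

By Lemma 4.1, $\sigma$-almost everywhere
$$x^+=x^-+le\ \text{ with }l\ge0,\qquad\nu^+=R_e\nu^-.$$
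If $l=0$, then $\nu^+=\pm\nu^-$, so $e$ is parallel or orthogonal to $\nu^-$. This is a null set. We disintegrate $\sigma=\int\sigma^t\,dt$ by height and fix a typical $t$. Radial projections preserve $\mathcal H^{n-1}$-null sets. So the form of the first marginal shows that the law of $(x^-,x^+)$ under $\sigma^t$ is absolutely continuous with respect to $\mathcal H^{n-1}\otimes\mathcal H^{n-1}$ on $M^t\times M^t$.

*Step 2: the radius.* Let $x\in M^t$ and $y\in\mathbb R^n$ with $(y-x)\cdot N(x)\ne0$. There is exactly one sphere through $y$ tangent to $M^t$ at $x$. Call its radius $r(x,y)$. Its normal $N_x(y)$ at $y$ is the reflection of $N(x)$ in $(y-x)^\perp$, and is smooth in $y$.

Let $\mathcal G$ be the set of such pairs in $M^t\times M^t$ with $N(y)=\pm N_x(y)$. This set is symmetric, it carries $\sigma^t$, and $r(x,y)=r(y,x)$ on it. At almost every point $y$ of a section $\mathcal G_x$, the field $N\otimes N$ has the same approximate tangential derivative as $N_x\otimes N_x$. Since $M^t$ is tangent to the sphere at $y$, this derivative has norm $\sqrt{2(n-1)}/r(x,y)$. So almost everywhere on $\mathcal G$ the radius depends only on $y$. By symmetry, $r(x,y)=r(x)=r(y)$.

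*Step 3: whole spheres.* It follows that the label $(x-rN,\,r,\,\nu_z)$ is the same at both ends of $\sigma^t$-almost every chord. Disintegrate $W^t$ by this label. Each conditional measure lives on one sphere. For almost every $e$, the reflection of that sphere in direction $e$ maps the first marginal to the second. So the conditional measure is invariant under almost all reflections, and is therefore uniform.

Since $\mathcal H^{n-1}(M^t)<\infty$, only countably many spheres $\partial B_j$ occur, with constant weights $w_j>0$. By (5.1), $D\chi_{E^t}=\sum w_jD\chi_{B_j}$. These measures are mutually singular, so $w_j=1$. Then $\chi_{E^t}=\sum\chi_{B_j}$, and the balls are disjoint.

For the last claim, apply the same proof to the pedestals in the slab $\{-b<z<0\}$. Their first variations are bounded by (3.4). ∎

In particular, the non-horizontal part of $\mu$ has multiplicity one and lies in $\partial^*E$. Insert $X=\zeta(z)e_z$ in (5.1), which is allowed because $\mu$ is finite. We obtain
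$$T(t):=\sum_j\sin\psi_j\,\mathcal H^{n-1}(\partial B_j)=p(t)|E^t|-g\,|E\cap\{z>t\}|.\tag{5.2}$$
The constant of integration vanishes because all terms are integrable at $t=\infty$. Thus $E\subset\{p>0\}$. Since $|E^t|\le P(E)$, we also have $T\le Cp_+$.

We turn to the horizontal part. On the wall, $\nu'=0$ holds $W$-almost everywhere. To see this, use $X=\varphi(x')\,z\,\phi(z/\delta)e_z$ in (3.3), with a cutoff $\phi$, and let $k\to\infty$ and then $\delta\to0$. The next lemma is a form of Allard's strong constancy lemma [All86].

**Lemma 5.3:** *Suppose that in a cylinder $B\times(t-2\delta,t+2\delta)$ the measure $\mu$ is carried by $\{z=t\}$, where $t>2\delta$ or $t=0$. Let $\mathcal N_k(y)$ be the number of points of $\Gamma_k$ in $\{y\}\times(t-\delta,t+\delta)$. Then $\mu=\theta(y)\,dy$ there, and in measure on $B$*
$$\mathcal N_k\to\theta\quad\text{if }t>0,\qquad\mathcal N_k-a\chi_{D_k}\to\theta-a\chi_*\quad\text{if }t=0.$$

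*Proof:* Let $\phi(z)$ be a cutoff in $(t-2\delta,t+2\delta)$ which equals $1$ on $(t-\delta,t+\delta)$. Put
$$u_k(y)=\sum_{(y,z)\in\Gamma_k}\phi(z)-a\phi(0)\chi_{D_k}(y).$$
Use $X=\varphi(x')\phi(z)e_i$ in (3.3) and (3.4). By the area formula, $\nabla u_k=\operatorname{div}A_k+h_k$, where the $h_k$ are bounded measures and $|A_k|$ is at most a constant times the projection of $\phi|\nu'|^2W_k$. Thus $|A_k|\to0$ locally in $B$.

Multiplication of $u_k$ by a cutoff in $B$ preserves this structure. After this,
$$u_k=\Delta^{-1}\operatorname{div}\operatorname{div}A_k+\Delta^{-1}\operatorname{div}h_k.$$
The second term is precompact in $L^1_{\rm loc}$. The first tends to zero in distributions, and also in measure by the weak $(1,1)$ estimate for singular integrals. So $u_k$ converges in measure to its distributional limit. ∎

Away from the wall the proof uses only a local bound on the first variations. By a diagonal argument it therefore applies to tangent cones of $\mu$ as well.

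Let $U$ be the open set of points of $\Omega\setminus\Sigma$ near which $\chi_E=1$.

**Lemma 5.4:** *Let $Q$ be an admissible lens with $\overline Q\subset\Omega$ whose base lies in $U$. Then $Q\subset U$. Moreover, every open set $O\subset\Omega\cap\{p>0\}$ on which $\chi_E=1$ almost everywhere is contained in $U$.*

*Proof:* On an open set where $\chi_E=1$, the measure $\mu$ is horizontal by Lemma 5.2. By (5.1) its horizontal derivatives vanish. Being integral, it is locally a finite sum of horizontal planes with multiplicities at least one.

For all small $\delta$, Lemma 4.2 gives $|Y_k|\to0$. Hence $\chi_E=1$ in $Q$. A horizontal sheet in $Q$ would contradict $|Y_k|\to0$ by Lemma 5.3. So $Q\subset U$.

If $O$ contained a horizontal sheet, a small admissible lens based just below the sheet would cross it. This contradicts the first claim. ∎

By a *band* we mean a surface of revolution $S=\{|x'-c|=\rho(z),\ t^-<z<t^+\}$ in $\Omega$ with $H=p$ and $0<\psi<\pi$, such that for almost every $t\in(t^-,t^+)$ the ball $B_{\rho(t)}(c)$ is one of the balls of $E^t$. We have $S\subset\Sigma$. The region $K=\{|x'-c|<\rho(z),\ t^-<z<t^+\}$ lies in $U$ by Lemma 5.4. If two such regions overlap, their profiles agree on an interval, and the bands combine into one. So there are countably many maximal bands, and their regions are disjoint.

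Let $x$ be a non-horizontal point of density one. By (V3) and (5.1), near $x$ the set $\Sigma=\partial E$ is an analytic hypersurface with $H=p$. By Lemma 5.2 and analyticity, almost every slice of it lies in a single sphere, on which $\nu_z$ is constant. By continuity every slice lies in a sphere or a plane, with $\nu_z$ constant. If the slice through $x$ is spherical, the centres $c(z)$ and radii $\rho(z)$ are smooth nearby. Since $\cot\psi=-\rho'-c'\cdot N$ is constant on each slice, we get $c'=0$, and $x$ lies on a band. Consequently the maximal bands carry the non-horizontal part of $\mu$, and $E$ is the union of their regions.

Let $S$ be a maximal band. It has bounded height, by (V2) and the finiteness of $\mu$. Let $t_1$ be one of $t^\pm$. Since $S$ has finite area, $(\rho^n)'$ is integrable. So $\rho$ has a limit $\rho_1$ at $t_1$, and by (2.5) so does $F$.

We claim that $p(t_1)>0$. Otherwise $g>0$ and $t_1=t^+=\lambda/g$. Then $T\le Cp$ gives $F(t_1)=0$, so $F\le0$ and $\sin\psi\le p\rho/n\le C(t_1-z)$. Thus $|\rho'|\ge c/(t_1-z)$ near $t_1$, which contradicts the convergence of $\rho$.

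If $\rho_1>0$, the meridian has finite length and bounded curvature near $t_1$, so $\psi$ has a limit $\psi_1$. If moreover $\sin\psi_1=0$, then $\kappa\to p(t_1)>0$. Hence $\psi_1=0$ at an upper end and $\psi_1=\pi$ at a lower end. In both cases $S$ leaves its boundary sphere in the outward direction.

**Lemma 5.5:** *If the end $t_1$ of a maximal band is not on the wall, then $\rho_1=0$.*

*Proof:* Suppose that $\rho_1>0$. We may assume $c=0$ and $t_1=t^+$, since a lower end is treated in the same way. Let $\mathcal C=\partial B_{\rho_1}\times\{t_1\}$, let $\mathcal C_\delta$ be its $\delta$-neighbourhood, and let $e_r=x'/|x'|$.

*Step 1: a free sector.* Apply Lemma 5.4 to upper lenses whose bases lie in $K$ and tend to $\overline B_{\rho_1}\times\{t_1\}$. For some $\eta>0$ we obtain
$$K\cup\{t_1\le z<t_1+\eta(\rho_1^2-|x'|^2)\}\subset U.\tag{5.3}$$

*Step 2: cylindrical cones.* At $\mathcal H^{n-1}$-almost every $x\in\mathcal C$, the restriction of the density of $\mu$ to $\mathcal C$ is approximately continuous. By (V2), every tangent cone at such a point is invariant along $T_x\mathcal C$. So it is the product of $T_x\mathcal C$ with finitely many rays in the $(e_r,e_z)$-plane. The rays have integer multiplicities, and their weighted directions sum to zero.

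By (5.3), no ray lies in the open sector which runs from the tangent ray of $S$ through the direction $-e_r$ to a ray strictly above $-e_r$. If $\sin\psi_1=0$, this sector has opening greater than $\pi$, which is impossible. Hence $\sin\psi_1>0$.

On all these cones $\nu'$ is parallel to $e_r$. Integration over $\mathcal C$ and dominated convergence give
$$\int_{\mathcal C_\delta}|\nu'\wedge e_r|^2\,dW=o(\delta).\tag{5.4}$$

*Step 3: no sheets face inwards.* We claim that
$$\int_{\mathcal C_\delta}(\nu'\cdot e_r)_-^2\,dW=o(\delta).\tag{5.5}$$
By Lemma 5.2, $|\nu'|^2W$ is the integral over $t$ of the measures $\sum_j\sin\psi_j\,\mathcal H^{n-1}\llcorner\partial B_j$. Fix $L>1$. A sphere of radius at most $L\delta$ which meets $\mathcal C_\delta$ lies in $\mathcal C_{(2L+1)\delta}$. On it $e_r$ is nearly constant, so the mean of $|N\wedge e_r|^2$ is bounded below. By (5.4), these spheres contribute $o(\delta)$.

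Now let $\partial B_j$ have centre $c_j$ and radius $r_j>L\delta$. Suppose that it contains a point of $\mathcal C_\delta$ with $N\cdot e_r<0$. At this point $c_j\cdot x'>|x'|^2$, so $|c_j|\ge\rho_1/2$. On the sphere we have
$$|x'|^2=|c_j|^2+r_j^2+2r_j\,c_j\cdot N.$$
So on $\partial B_j\cap\mathcal C_\delta$ the quantity $N\cdot c_j/|c_j|$ ranges over an interval of length at most $C/L$. This part is therefore a fraction at most $CL^{-1/2}$ of the sphere. Since $T$ is bounded, the large spheres contribute at most $CL^{-1/2}\delta$. As $L$ is arbitrary, (5.5) follows.

*Step 4: the cone is a plane.* By (5.5), at almost every $x\in\mathcal C$ there is a blow-up of $(E,W)$ for which $\nu'\cdot e_r\ge0$ in the unit ball. By the first identity in (5.1), the blown-up characteristic function then drops by the multiplicity whenever a non-horizontal ray is crossed in direction $e_r$. So there is at most one upward and at most one downward ray, each of multiplicity one.

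The downward ray is that of $S$, and the vertical balance shows that the upward ray exists. The only other possible ray is $+e_r$. The horizontal balance gives it a multiplicity $\theta_0<2$. There is no liquid on either side of it, so $\theta_0$ is even by Lemma 5.3. Hence $\theta_0=0$, and the cone is a non-horizontal plane of multiplicity one.

Thus $x$ is a non-horizontal point of density one whose slice lies in $\mathcal C$. It therefore lies on a band, which extends $S$. This contradicts maximality. ∎

*Proof of Theorem 5.1:* *The interior.* By Lemma 5.5, each maximal band has $\rho\to0$ and $F\to0$ at its top. So $F=-gq$ and $\sin\psi\le p\rho/n$. Hence the band closes up as a $C^1$ graph, which is smooth by elliptic regularity. If also $\rho\to0$ at the bottom, then $F$ vanishes there, so $g=0$ and the band is a sphere. Otherwise it reaches the wall and bounds a sessile body, with base $B_j$ and angle $\gamma_j\in(0,\pi]$.

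Each of these surfaces satisfies (5.1) together with its own region. So what remains of $\mu$ in $\Omega$ is horizontal and has vanishing horizontal derivatives. Since it has finite mass, it is zero.

*The wall.* Let $\theta$ be the part of $\mu$ on the wall, and let $B=\bigcup B_j$. Pass to the limit in (3.3), take horizontal fields $X(x')$, and integrate by parts on each component and each sphere $\partial D_i$. This shows that the difference of the two sides of
$$\theta=a\chi_*-\sum_i\frac{(n-1)b}{r_i}\chi_{D_i}-\sum_j\cos\gamma_j\,\chi_{B_j}\tag{5.6}$$
has zero gradient. Here $r_i$ is the radius of $D_i$, and the first sum is absent if $b=0$. The difference is a finite measure, so (5.6) holds. Passing to the limit in (2.3) gives
$$\theta\ge|\chi_*-\chi_B|.\tag{5.7}$$

Outside $B$ we find $\chi_*\le\theta\le a\chi_*$, so $\chi_*=\theta=0$ there. On $B_j$ we find $\cos\gamma_j\le\max(a,0)$. By (2.6) we have $\rho\ge n\sin\psi/\lambda$. So each component has area at least $c\lambda^{-n}$, and there are finitely many components. Lemma 5.3 applies over compact subsets of each $B_j$.

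Let $b=0$. Apply Lemma 4.2 to flat lower lenses which are based in $U$ just above $B_j$ and cross the wall. This gives $\mathcal N_k\to0$ in measure locally in $B_j$, and hence $\chi_*=1$ there. By Lemma 5.3, $\theta=0$. Now (5.6) gives $\cos\gamma_j=a$.

Let $b>0$, so that $\chi_*=\chi_D$ with $D=\bigcup D_i$. Each $D_i$ lies in the finite disjoint union $B$ up to a null set, and hence in one $B_j$. For all $y\in D_i$ outside a set of small measure, the vertical segment of Lemma 5.3 starts in $D_k$ and ends in $E_k$. So $\mathcal N_k(y)$ is even, and $\theta$ is even on $D_i$. By (5.6) we have $\theta<2$. Hence $\theta=0$ on $D_i$, and
$$\cos\gamma_j=a-(n-1)b/r_i.$$
So the balls $D_i$ in $B_j$ have equal radii and are finite in number. If they fill $B_j$, there is exactly one, and the component is of the first kind. Otherwise (5.6) and (5.7) give $1\le\theta=-\cos\gamma_j$ on $B_j\setminus D$. Then $\gamma_j=\pi$ and $\theta=1$ there, and the component is of the third kind. ∎

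*Proof of Theorem 3.4:* By Lemma 3.3 we may assume $\lambda_k\to\lambda$. By (3.2) there are unit cubes in which $\hat E_k$ has volume at least $c$. If their heights are bounded, we translate horizontally to keep them in a bounded set. Otherwise $g=0$, because $g\int_{E_k}z\le\Lambda$, and we translate them to the origin. By Theorem 5.1, a subsequence of the translated drops converges locally to a configuration at pressure $\lambda>0$.

Translate this configuration back and remove it, with its pedestal, from $\hat E_k$. The remainder has bounded perimeter. If its volume does not tend to zero, we repeat the procedure with cubes in which the remainder has non-negligible volume. These cubes move infinitely far from the earlier ones. Each step accounts for area at least $c\lambda^{-n}$, so the procedure stops after finitely many steps.

For large $k$ the union of the translated configurations is the required $(E_k^*,D_k^*)$. Its volume is $m$, and its energy is at most $\Lambda$ by lower semicontinuity. ∎

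**Remark 5.6:** A smooth equilibrium of (2.1) has defect zero. By Theorem 5.1, applied to the constant sequence, it is a configuration. In particular, for $|a|<1$ the spherical caps are the only connected embedded equilibria with boundary of the flow in [AGM14b]. For $b=0$ we recover Wente's theorem on sessile drops.

## 6 Application

We construct weak solutions by the scheme of [ATW93, LS95], with the quadratic volume penalization of [KK20].

For a drop $(E,D)$, let $\check E=E\cup(D\times(-\infty,0])$ if $b>0$. If $b=0$, let $\check E$ be the union of $E$ and its mirror image in the wall. By the boundary of a set we mean the support of its perimeter measure. For drops $(E_j,D_j)$ put
$$d_j=\operatorname{dist}(\cdot,\partial\check E_j),\qquad d_j'=\operatorname{dist}(\cdot,\partial D_j).$$
In $\overline\Omega$ the function $d_j$ is the distance from $\Gamma_j$. If $b=0$, all terms containing $d_j'$ are omitted.

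Let $(E_0,D_0)$ be a drop of volume $m>0$ such that $d_0$ and $d_0'$ are positive almost everywhere. This holds, for example, if $E_0$ and $D_0$ are Lipschitz sets. Put
$$\Lambda=\mathcal F(E_0,D_0),\qquad\mathcal F_h=\mathcal F+\frac{(|E|-m)^2}{2\sqrt h}.$$

**Definition 6.1:** For $h>0$ and $j\ge1$, let $(E_j,D_j)$ minimize
$$\mathcal F_h(E,D)+\frac1h\int_{E\Delta E_{j-1}}d_{j-1}+\frac1h\int_{D\Delta D_{j-1}}d'_{j-1}\tag{6.1}$$
among all drops. A *flat flow* is a family of drops $(E(t),D(t))$, $t\ge0$, such that $\hat E_{\lfloor t/h\rfloor}\to\hat E(t)$ in $L^1$ for every $t$, along some sequence $h\to0$.

Minimizers exist. Indeed, let $\xi$ be $e_z$ or a unit vector with $\xi_z=a$, and let $\Pi=\{x\cdot\xi<s\}$, with $s>0$ if $\xi=e_z$. Applying (2.3) to $(E\setminus\Pi,D\setminus\Pi)$ shows that intersection with $\Pi$ does not increase $\mathcal F$, for almost every $s$. For large $s$, the decrease of the last two terms of (6.1) outweighs the change of the penalization. So we may minimize in a fixed bounded polyhedron, where the direct method applies.

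Let $\Delta_j=\mathcal F_h(E_{j-1},D_{j-1})-\mathcal F_h(E_j,D_j)$. It bounds the last two terms of (6.1) at the minimizer, and $\sum\Delta_j\le\Lambda$. Expanding the penalization shows that $(E_j,D_j)$ satisfies (3.1) with
$$\lambda_j=\frac{m-|E_j|}{\sqrt h}=O(h^{-1/4}),\qquad f=\frac{d_{j-1}}h,\qquad f_0=\frac{d'_{j-1}}h,\qquad L=\frac1{2\sqrt h}.$$
If $D_{j-1}=\emptyset$ and $b>0$, then $D_j=\emptyset$, and we take $f_0=2$ instead.

For $\xi$ as above let $s_j=\sup_{\Gamma_j}x\cdot\xi$. Truncating at levels $s\uparrow s_j$, for which the quadratic term is negligible, gives
$$s_j\le s_{j-1}+h|\lambda_j|.\tag{6.2}$$

**Lemma 6.2:** *There are constants $c,C>0$, independent of $T$, such that the following holds for $h\le h_0(T)$ and $2\le j\le T/h$. The drop $(E_j,D_j)$ has defect at most $C(\Delta_j/h)^{1/2}$, and*
$$|\hat E_j\Delta\hat E_{j-1}|\le C\Big(\ell+\frac{h\Delta_j}\ell\Big)\qquad\text{for }0<\ell\le c\sqrt h.\tag{6.3}$$

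*Proof:* We adapt the density estimates of [LS95]. By (6.2), for small $h$ we have $|\lambda_j-gz|\le h^{-1/2}$ within distance one of the drops. We claim that for $1\le j\le T/h$, $x\in\overline\Gamma_j$ and $r\le c\sqrt h$,
$$d_{j-1}\le C\sqrt h\quad\text{on }\check E_j\Delta\check E_{j-1},\tag{6.4}$$
$$\min\big(|B_r(x)\cap\check E_j|,\,|B_r(x)\setminus\check E_j|\big)\ge cr^{n+1},\qquad\mathcal H^n(\Gamma_j\cap B_r(x))\le Cr^n.\tag{6.5}$$
If $b>0$, the set $D_j$ minimizes $bP(D)+h^{-1}\int_{D\Delta D_{j-1}}d'_{j-1}$ plus the integral over $D$ of a function bounded by $2$. The argument below then applies to $D_j$ in $\mathbb R^n$, with no wall to consider. So we may assume the analogues of (6.4) and (6.5) for $D_j$.

Let $G$ be one of the phases $E_j$ and $\Omega\setminus E_j$, and let $x$ lie in its support. Call $G$ *removable* in $B_r=B_r(x)$ if $b=0$, or if the part of $B_r$ below the wall belongs to the opposite phase of $\check E_j$. In that case, transferring $G\cap B_r$ to the other phase gives, for almost every $r$,
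$$\frac{1-|a|}2P(G\cap B_r)\le2\mathcal H^n(G\cap\partial B_r)+\int_{G\cap B_r}\Big(\frac2{\sqrt h}\pm\frac{d_{j-1}}h\Big),\tag{6.6}$$
with the minus sign on $E_j\Delta E_{j-1}$. Suppose that the integrand is at most $Ch^{-1/2}$. For $r\le c\sqrt h$ the isoperimetric inequality then absorbs the integral, and integration in $r$ yields $|G\cap B_r|\ge cr^{n+1}$.

Suppose that $d_{j-1}(x)\ge A\sqrt h$ at a density point $x$ of $E_j\Delta E_{j-1}$, with $A$ large. If $b>0$, then $D_j=D_{j-1}$ in $B_{\sqrt h}(x)$. So the phase containing $x$ is removable there, and the minus sign applies. For $r$ of order $\sqrt h$, (6.6) gives $(A-3)h^{-1/2}cr^{n+1}\le Cr^n$. Hence $A\le C$. Below the wall, (6.4) follows by symmetry if $b=0$, and from $d_{j-1}\le d'_{j-1}$ if $b>0$. In particular $d_{j-1}\le C\sqrt h$ on $\overline\Gamma_j$.

The upper bound in (6.5) follows by comparison with $E_j\setminus B_r$. For $b=0$ the lower bound follows from (6.6). For $b>0$ there are three cases.

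* If $x$ has height at least $r/4$, both phases are removable in $B_{r/4}$.
* If $B_{r/2}$ meets $\partial D_j$, we use the estimate for $D_j$.
* Otherwise one phase fills the part of $B_{r/2}$ below the wall, and the other is removable.

This proves (6.5).

For $x\in\Gamma_j$ with $d_{j-1}(x)>0$, let $B$ be the ball about $x$ of radius $c\,d_{j-1}(x)$. It lies in one phase of $\check E_{j-1}$. So (6.5) gives
$$\int_{\Gamma_j\cap B}d_{j-1}^2\le C\int_{B\cap(\check E_j\Delta\check E_{j-1})}d_{j-1}.$$
By Besicovitch's covering theorem, $\int_{\Gamma_j}d_{j-1}^2\le Ch\Delta_j$. The same holds for $d'_{j-1}$ on $\partial^*D_j$. The Cauchy–Schwarz inequality now gives the bound on the defect.

Finally, (6.5) and the relative isoperimetric inequality bound the perimeter of $\check E_{j-1}$ from below in balls of radius $\ell$ centred on $\overline\Gamma_{j-1}$. A covering argument gives $|\Omega\cap\{d_{j-1}<\ell\}|\le C\ell$. The rest of $E_j\Delta E_{j-1}$ has measure at most $h\Delta_j/\ell$. The same argument for $D_j$ completes (6.3). ∎

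**Lemma 6.3:** *Flat flows starting from $(E_0,D_0)$ exist. They have volume $m$, and $t\mapsto\hat E(t)$ is $\frac12$-Hölder continuous in $L^1$.*

*Proof:* By Lemmas 3.3 and 6.2, $\sum_{jh\le T}h|\lambda_j|\le C(1+T)$. By (6.2) the drops stay in a bounded set on bounded time intervals. Summing (6.3) with $\ell=h/\alpha$ gives, for fixed $\alpha>0$, small $h$ and $1\le i<j\le T/h$,
$$|\hat E_i\Delta\hat E_j|\le C\Big(\frac{(j-i)h}\alpha+\alpha\sum_{i<l\le j}\Delta_l\Big).\tag{6.7}$$
Also $|\hat E_1\Delta\hat E_0|\to0$ as $h\to0$, because $d_0,d_0'>0$ almost everywhere. The perimeters are bounded and $|E_j|=m+O(h^{1/4})$. The claims follow from compactness in $BV$ and the Arzelà–Ascoli argument. ∎

We can now prove the main result.

**Theorem 6.4 (Relaxation of sessile drops):** *Let $n\ge2$, $-1<a<1$ and $b,g\ge0$. Let $(E(t),D(t))$ be a flat flow, or a classical solution of (2.1) consisting of smooth drops for all $t\ge0$, with volume $m>0$. Then there are configurations $(E^*(t),D^*(t))$, with volume $m$ and energy at most $\mathcal F(E(0),D(0))$, such that*
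$$|E(t)\Delta E^*(t)|+b\,|D(t)\Delta D^*(t)|\longrightarrow0\qquad\text{as }t\to\infty.$$
*If $bg=0$, their type can be chosen independent of $t$. More precisely:*

1. *If $b=0<g$, there is $J\in\mathbb N$ such that $E^*(t)$ consists of $J$ horizontal translates of the unique sessile body with volume $m/J$ and contact angle $\arccos a$.*
2. *If $g=0$, then $E^*(t)$ consists of translates of a fixed finite family of balls and spherical caps with a common radius $R$. The contact angle of each cap satisfies $\cos\gamma=a-\dfrac{(n-1)b}{R\sin\gamma}$.*

*Proof:* Let $\Lambda=\mathcal F(E(0),D(0))$. For a classical solution let $e(t)=\mathcal F(E(t),D(t))$. For a flat flow let $e(t)$ be the limit of $\mathcal F_h(E_{\lfloor t/h\rfloor},D_{\lfloor t/h\rfloor})$, which exists along a subsequence by Helly's theorem. In both cases $e$ is nonincreasing and nonnegative. Hence
$$\omega(t):=e(t)-e(t+1)+\frac1t\longrightarrow0.$$

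We claim that for each $t\ge1$ there is a drop $(\tilde E,\tilde D)$ with $\mathcal F\le\Lambda$ and defect at most $C\sqrt{\omega(t)}$, such that
$$|E(t)\Delta\tilde E|+b\,|D(t)\Delta\tilde D|\le C\sqrt{\omega(t)}.$$
For a classical solution, take a time in $[t,t+1]$ at which the dissipation in (2.2) is at most $\omega(t)$, and use Lemma 3.2 and the Cauchy–Schwarz inequality. For a flat flow, take $h$ small and a step $j$ with $t<jh\le t+1$ and $\Delta_j\le2h\omega(t)$. Then use Lemma 6.2 and (6.7) with $\alpha=\omega(t)^{-1/2}$.

Theorem 3.4 applies to these drops along every sequence $t_k\to\infty$. So the distance from $(E(t),D(t))$ to the set of configurations with volume $m$ and energy at most $\Lambda$ tends to zero.

Let $bg=0$. By Lemma 2.3 this set contains finitely many types. Distinct types have positive distance from each other. Indeed, suppose that two sequences of configurations, each of one type, approach each other in $L^1$. Follow any component to a local limit. The two limits agree, and they are finite unions of convex bodies which touch at most in single points. So they have the same components, and the two types coincide.

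Since $t\mapsto\hat E(t)$ is continuous in $L^1$, the nearest type is constant for large $t$. Statements 1 and 2 now follow from Definition 2.2 and Lemma 2.3. ∎

**Remark 6.5:** Several components cannot be excluded, since a disjoint union of smooth equilibria with a common pressure is stationary. If the initial energy is smaller than that of every configuration of volume $m$ with more than one component, Theorem 6.4 shows that the limit is a single drop.
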